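\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\bd{\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\U{{\mathbb U}}
\def\cl{{\mathcal L}}
\def\ca{{\mathcal A}}
\def\DS{{\mathcal{HDS}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\arctanh}{arctanh}

\title{A first order approach to hyperbolic Dehn surgery space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hodgson and Kerckhoff that, on a
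hyperbolic $3$-manifold with any number of cusps, every generalized Dehn surgery
coefficient of normalized length greater than $7.5832$ is realized by a
hyperbolic structure.

Their second order boundary value problem is replaced by a first order one, for
which the Weitzenb\"ock boundary term is an elementary computation. The result is
a single inequality. It gives local rigidity, controls the tube radius, and also
prevents degeneration, so that no analysis of new cusps in geometric limits is
needed. The constant is obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that $X$ is a compact, oriented $3$-manifold bounded by tori
$T_1,\dots,T_k$, where $k\ge1$, and that its interior $N$ carries a complete
hyperbolic metric of finite volume. Thurston \cite{Th} showed that this metric can
be deformed to incomplete ones, each of which has a \emph{Dehn surgery coefficient}
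$c=(c_1,\dots,c_k)\in\bigoplus_jH_1(T_j;\R)$. If every $c_j$ is the class of a
simple closed curve, the completion is a closed hyperbolic manifold, the Dehn
filling of $X$ along these curves. For other coefficients it is singular. The
coefficients that occur form the \emph{hyperbolic Dehn surgery space} $\DS(X)$.
Thurston proved that $\DS(X)$ contains a neighborhood of infinity, but gave no
estimate for its size.

Hodgson and Kerckhoff found estimates independent of $X$, first for Dehn fillings
\cite{HK2} and then for arbitrary coefficients \cite{HK3}. Give $T_j$ the flat
metric of a horospherical cross section, scaled to have area $1$. This defines a
Euclidean norm on $H_1(T_j;\R)$. Write $\hat L_j$ for the norm of $c_j$, and define
the \emph{normalized length} $\hat L$ of $c$ by $\hat L^{-2}=\sum_j\hat L_j^{-2}$.
Put
$$R_0=\arctanh(1/\sqrt3),\qquad
C_0=\frac{\pi\,(6e)^{1/4}}{\sqrt{\log2}}=7.58313\ldots<7.5832 .$$
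The purpose of this paper is to give a simpler proof of the following result. The
terms used in it are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
If $\hat L>C_0$, then $c\in\DS(X)$. More precisely, there is a smooth family of
filled hyperbolic structures $g_t$ on $N$, $0<t\le1$, which tends to the complete
structure as $t\to0$, such that $g_t$ has Dehn surgery coefficient $c/t$ and tube
radius greater than $R_0$.
\end{theorem}

This is the main theorem of \cite{HK3} (Theorems 1.1, 1.2 and 5.11 there), where
the constant is given numerically as $7.5832$. We also recover the numerical bounds
on the geometry of the filling.

\begin{corollary}\label{volcor}
The total visual area of $g_1$ is less than $\sqrt2\log2$, and its volume is
smaller than that of the complete structure by less than $0.198$.
\end{corollary}

As in \cite{HK2,HK3}, we deform the structure along a ray in Dehn surgery space.
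Everything is derived from one inequality for manifolds with tubular boundary. Each
boundary torus of such a manifold has a radius $R_j$, a visual area $\ca_j$, and a
complex length function $\cl_j$. An infinitesimal deformation changes $\cl_j$ at the
rate $a_j\cl_j+z_j\Re\cl_j$, for unique complex numbers $a_j$ and $z_j$.

\begin{theorem}\label{key}
Let $M$ be a compact, oriented hyperbolic $3$-manifold with tubular boundary, with
$R_j\ge R_0$ for all $j$. Then every infinitesimal deformation of $M$ satisfies
$$\sum_j\ca_j\,|z_j|^2\sinh^2R_j\ \le\ \sum_j\frac{\ca_j\,|a_j|^2}{\sinh^2R_j},$$
and the inequality is strict unless the deformation is trivial.
\end{theorem}

This is a slightly weakened form of the positivity property in
\cite[Corollary 4.3]{HK3}. We now describe where our argument departs from the
original one.

The first difference is analytic. In \cite{HK3} a harmonic representative is found
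by solving a second order equation for a real vector field. The authors identify a
natural boundary condition, show that it is not elliptic for that equation, and
perturb it by second order terms. We use their natural condition, unperturbed, but
treat the vector field and its curl as the real and imaginary parts of one unknown.
The equation is then of first order. After a scalar unknown is adjoined it is of
Dirac type, and the natural condition \emph{is} elliptic. In these terms the condition
says that the tangential part of the unknown is a multiple of a parallel section,
and this makes the boundary term easy to compute. Both ingredients are familiar in
electromagnetism: the condition is of impedance type (see \cite{EK}), and adjoining
scalars to Maxwell's equations is a classical device (see \cite{Pi}).

The second difference concerns degeneration. In \cite{HK3} this is excluded by the
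geometric limit arguments of \cite{HK2}, which must allow for new cusps. We apply
Theorem \ref{key} again, regarding the Margulis tube of a short geodesic as one more
boundary component, and find that no geodesic can shrink to length zero. The idea of
controlling short geodesics during a cone deformation is due to Bromberg
\cite[Proposition 4.3]{Br}, and was made effective by Futer, Purcell and Schleimer
\cite{FPS}. Their estimates rest on the Hodgson--Kerckhoff theory.

The tube packing bound and the differential inequality of Section \ref{applic} are
those of \cite{HK2,HK3}. We prove the first from a distance formula, without
projecting balls, and integrate the second exactly. No result of
\cite{HK1,HK2,HK3} is assumed. We use only classical theorems, each stated where it
is needed. We do not treat the supplementary lower bounds for volume change and
visual area in \cite{HK3}, or the variant in which some cusps remain complete.

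Theorem \ref{key} is proved in Sections \ref{prelim}--\ref{bvalues}, and the
applications in Section \ref{applic}.

\section{Background Material}\label{prelim}

Let $\U$ be the universal cover of the complement of a geodesic in $\H^3$. It has
coordinates $r>0$ and $\zeta+i\theta\in\C$, and metric
\begin{equation}\label{metric}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\zeta^2 .
\end{equation}
We orient it by the orthonormal frame $e_1=\bd_r$, $e_2=\bd_\theta/\sinh r$,
$e_3=\bd_\zeta/\cosh r$. A \emph{tube of radius $R$} is the quotient of $\{r\le R\}$
by a lattice in $\C$. Note that $\sinh^2R_0=1/2$ and $\cosh2R_0=2$.

A compact, oriented hyperbolic $3$-manifold $M$ has \emph{tubular boundary} if each
boundary component $T_j$ has a collar isometric to
$\{R_j\le r<R_j+\delta\}/\Lambda_j$, for some lattice $\Lambda_j$. The
identification $H_1(T_j;\Z)=\Lambda_j$ extends to a real linear isomorphism
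$\cl_j:H_1(T_j;\R)\to\C$, the \emph{complex length}, which is defined up to sign. The
\emph{Dehn surgery coefficient} of $T_j$ is $\cl_j^{-1}(2\pi i)$, and $\DS(X)$ is the
set of coefficients of structures with tubular boundary on $X$. The \emph{visual
area} $\ca_j$ is the area of $\C/\Lambda_j$, so $T_j$ has area
$\ca_j\sinh R_j\cosh R_j$. The total visual area is $\ca=\sum_j\ca_j$.

Attaching the tubes $\{r\le R_j\}/\Lambda_j$ gives a \emph{filled structure}, an
incomplete hyperbolic metric on a manifold diffeomorphic to the interior of $M$. Its
\emph{tube radius} $\hat R$ is the supremum of those $R$ for which its ends have
disjoint embedded tubes of radius $R$. Removing the interiors of such tubes gives a
structure with tubular boundary and with the same functions $\cl_j$.

\medskip

Next we describe infinitesimal deformations, in the standard way (compare
\cite{HK1}). Let $E=TM\otimes\C$. Extend the dot and cross products complex
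bilinearly, and give $E$ the connection
\begin{equation}\label{conn}
d_Es\,(v)=\nabla_vs+i\,s\times v .
\end{equation}
This connection is flat, and its local parallel sections are the fields
$v+\frac i2\curl v$ with $v$ a Killing field. Thus $E$ is the bundle of infinitesimal
isometries. The space $H^1(M;E)$ of \emph{infinitesimal deformations} is the Zariski
tangent space of $\Hom(\pi_1M,PSL_2\C)$ at the holonomy, modulo the directions given
by conjugation.

On the collar of $T_j$ the section
$$K=\cosh r\,e_3-i\sinh r\,e_2$$
is parallel, with $\Re K=\bd_\zeta$ and $\Re(iK)=\bd_\theta$. There $E$ is the sum of
$\C K$ and two flat line bundles with holonomy $e^{\pm\cl_j}$. These two characters are
non-trivial, so the two line bundles have no cohomology on the torus. Hence every class
in $H^1(M;E)$ has a representative $\omega_0$ which, near each $T_j$, has the form
\begin{equation}\label{std}
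\omega_0=\lambda_jK,\qquad\lambda_j=a_j(d\zeta+i\,d\theta)+z_j\,d\zeta,
\qquad a_j,z_j\in\C .
\end{equation}
The periods of $\lambda_j$ are the derivatives of the complex lengths:
\begin{equation}\label{Ldot}
\dot\cl_j=a_j\cl_j+z_j\Re\cl_j .
\end{equation}

For an $E$-valued $1$-form $\omega$ and any oriented orthonormal frame $(e_n)$, put
$$\tr\omega=\sum_ne_n\cdot\omega(e_n),\qquad\sk\omega=\sum_ne_n\times\omega(e_n).$$
Then $\sk\omega=0$ exactly when the matrix $\omega_{mn}=\omega(e_m)\cdot e_n$ is
symmetric. From (\ref{conn}),
\begin{equation}\label{trsk}
\tr d_Es=\dv s,\qquad\sk d_Es=\curl s+2is .
\end{equation}
A closed form is locally exact, and $\dv\curl=0$. So every closed $\omega$ satisfies
\begin{equation}\label{bianchi}
\dv\sk\omega=2i\tr\omega .
\end{equation}
In particular, closed symmetric forms are traceless. For these forms the
Weitzenb\"ock formula is an instance of Stokes' theorem.

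\begin{lemma}\label{weitz}
If $M$ has tubular boundary and $\omega$ is closed and symmetric, then
$$\int_M|\omega|^2=\int_{\bd M}\Im\bigl(\omega(e_2)\cdot\overline{\omega(e_3)}\bigr).$$
\end{lemma}

\begin{proof}
Let $D$ be the exterior covariant derivative of the Riemannian connection. By
(\ref{conn}), the equation $d_E\omega=0$ says
$$D\omega(v,w)=i\bigl(\omega(v)\times w+v\times\omega(w)\bigr)
=i\,(\tr\omega-\omega^T)(v\times w)=-i\,\omega(v\times w).$$
Using the dot product on coefficients, we obtain
$$d(\omega\wedge\bar\omega)=D\omega\wedge\bar\omega-\omega\wedge D\bar\omega
=-2i\,|\omega|^2\,dV .$$
Now integrate. The outward normal is $-e_1$, and
$(\omega\wedge\bar\omega)(e_2,e_3)=2i\Im(\omega(e_2)\cdot\overline{\omega(e_3)})$.
\end{proof}

To use the lemma we need a symmetric representative with good boundary values.

\medskip
\noindent{\bf Boundary Value Problem.}
\emph{Given a closed form $\omega_0$ as in (\ref{std}), find a smooth section $s$ of
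$E$ such that $\omega=\omega_0+d_Es$ is symmetric and
\begin{equation}\label{bc}
s=fK+h\,e_1\quad\text{on }\bd M
\end{equation}
for some complex valued functions $f$ and $h$ on $\bd M$.}

\section{The Weitzenb\"ock boundary term}\label{bterm}

In this section we assume that the problem has been solved, and estimate the right
hand side of Lemma \ref{weitz}.

\begin{proposition}\label{estimate}
If $s$ solves the boundary value problem and $R_j\ge R_0$ for all $j$, then
$$2\int_M|\omega|^2\le\sum_j\ca_j
\Bigl(\frac{|a_j|^2}{\sinh^2R_j}-|z_j|^2\sinh^2R_j\Bigr).$$
\end{proposition}

\begin{proof}
We work on one boundary torus $T$, omit the index $j$, and write $S=\sinh R$ and
$C=\cosh R$. Since $K$ is parallel, on vectors tangent to $T$ we have
$$\omega=\beta K+d_E(he_1),\qquad\text{where }\beta=\lambda+df .$$
For $n=2,3$ put $\beta_n=\beta(e_n)$ and $h_n=dh(e_n)$. As
$\nabla_{e_2}e_1=\frac CSe_2$ and $\nabla_{e_3}e_1=\frac SCe_3$, formula (\ref{conn})
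gives
\begin{align*}
\omega(e_2)&=h_2e_1+\bigl(\tfrac CSh-iS\beta_2\bigr)e_2+(C\beta_2+ih)\,e_3,\\
\omega(e_3)&=h_3e_1-(iS\beta_3+ih)\,e_2+\bigl(\tfrac SCh+C\beta_3\bigr)e_3 .
\end{align*}
The symmetry $\omega_{23}=\omega_{32}$ forces $2h=iC\beta_2-S\beta_3$. Hence
$$\omega_{23}=\frac{C\beta_2-iS\beta_3}2,\qquad
\omega_{22}-\omega_{33}=\frac{i(1-2S^2)}{2S}\,\beta_2-\frac{1+2C^2}{2C}\,\beta_3 .$$
The integrand in Lemma \ref{weitz} is therefore $\Im(h_2\bar h_3)+q(\beta)$, where
$q(\beta)=\Im\bigl((\omega_{22}-\omega_{33})\bar\omega_{23}\bigr)$ is given by
\begin{equation}\label{q}
4q(\beta)=\tfrac CS(1-2S^2)|\beta_2|^2-\tfrac SC(1+2C^2)|\beta_3|^2
+2(C^2+S^2)\Im(\beta_2\bar\beta_3).
\end{equation}

The term $\Im(h_2\bar h_3)$ integrates to zero, because $dh\wedge d\bar h$ is exact.
The Hermitian form $q$ has constant coefficients, $\lambda$ is constant, and $df$ has
mean zero. So
$$\int_Tq(\beta)=\int_Tq(\lambda)+\int_Tq(df).$$
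For $\beta=df$ the last term of (\ref{q}) also integrates to zero. The other two terms
are non-positive, since $R\ge R_0$ means $2S^2\ge1$. Thus $\int_Tq(df)\le0$.

Finally, $\lambda(e_2)=ia/S$ and $\lambda(e_3)=(a+z)/C$. Substituting in (\ref{q}) and
using $C^2-S^2=1$, we find
\begin{align*}
4SC\,q(\lambda)&=\frac{C^2}{S^2}(1-2S^2)|a|^2-\frac{S^2}{C^2}(1+2C^2)|a+z|^2
+2(C^2+S^2)\Re\bigl(\bar a(a+z)\bigr)\\
&=\frac{2|a|^2}{S^2}-2S^2|z|^2-\frac1{C^2}\Bigl|\frac aS-Sz\Bigr|^2 .
\end{align*}
Discard the last term, recall that $T$ has area $SC\ca_j$, and sum over the boundary
components.
\end{proof}

\section{Solving the boundary value problem}\label{bvalues}

We use the following standard result; see
\cite[Theorems 7.17 and 7.20, and Section 8]{BB}. Let $P$ be a first order operator of
Dirac type on a compact manifold with boundary, and let $B$ be a subbundle of half the
rank along the boundary. At a boundary point, freeze the coefficients of the principal
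part of $P$, and let $x_1$ be the inward normal coordinate. The
\emph{Lopatinski--Shapiro condition} is that the frozen equation has no solution
\begin{equation}\label{mode}
\psi_0\,e^{-|\xi|x_1+i\xi\cdot x}
\end{equation}
with $\xi\ne0$ real and tangential and $0\ne\psi_0\in B$. Suppose that this holds at
every boundary point. Then $P\psi=\chi$ has a smooth solution with boundary values in
$B$ whenever $\chi$ is smooth and is orthogonal to all smooth solutions of the
homogeneous adjoint problem.

\begin{proposition}\label{exist}
The boundary value problem has a solution, whatever the radii $R_j$.
\end{proposition}

\begin{proof}
On pairs $\psi=(s,\phi)$, where $s$ is a section of $E$ and $\phi$ is a complex valued
function, define
$$P(s,\phi)=(\curl s+\grad\phi,\ -\dv s)+2i\,(s,\phi).$$
The first term is real and formally self-adjoint, and its square is the Hodge
Laplacian. So $P$ is of Dirac type. Let $B$ be the rank two subbundle spanned by $(K,0)$
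and $(e_1,0)$.

We first check the Lopatinski--Shapiro condition. If (\ref{mode}) is a solution with
$\psi_0=(s_0,0)\in B$, then its vector part has zero curl. So $s_0$ is a multiple of
$-|\xi|e_1+i\xi$. Its tangential part is thus a complex multiple of the real vector
$\xi$, and also a multiple of $K$. The real and imaginary parts of $K$ are linearly
independent, so $s_0=0$.

Next, Green's formula for the bilinear pairing is
\begin{equation}\label{green}
\int_M(P\psi\cdot\psi'-\psi\cdot P\psi')
=-\int_{\bd M}(s\times s'+\phi s'-\phi's)\cdot e_1 .
\end{equation}
The skew form on the right is non-degenerate and vanishes on $B$, so $B$ is its own
annihilator. The adjoint problem is therefore the complex conjugate of the original
one. Suppose that $P\psi=0$ and that $\psi=(fK+he_1,0)$ on $\bd M$. Then
$P\bar\psi=4i\bar\psi$, and $K\times\bar K=-2i\sinh r\cosh r\,e_1$. Taking
$\psi'=\bar\psi$ in (\ref{green}) gives
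$$-4\int_M|\psi|^2=2\int_{\bd M}|f|^2\sinh r\cosh r ,$$
so $\psi=0$. Hence the adjoint problem also has only the zero solution, and we can solve
$$P(s,\phi)=(-\sk\omega_0,\ \tr\omega_0)$$
with $(s,\phi)$ smooth and with boundary values in $B$.

By (\ref{trsk}), the closed form $\omega=\omega_0+d_Es$ has $\sk\omega=-\grad\phi$ and
$\tr\omega=2i\phi$. So (\ref{bianchi}) becomes $\dv\grad\phi=4\phi$. Since $\phi$
vanishes on $\bd M$, multiplying by $\bar\phi$ and integrating shows that $\phi=0$. Thus
$\omega$ is symmetric, and $s$ satisfies (\ref{bc}).
\end{proof}

Propositions \ref{estimate} and \ref{exist} prove Theorem \ref{key}, since a non-trivial
class has $\omega\ne0$.

\section{Applications to Dehn surgery space}\label{applic}

\subsection{Local parametrization by complex lengths}
\hfill\\
We need two classical facts. The first is the holonomy principle
\cite[I.1.7]{CEG}. On a compact hyperbolic manifold with boundary, every representation
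near the holonomy comes from a nearby hyperbolic structure, depending smoothly on the
representation. This structure is unique up to a small isotopy in a thickening of the
manifold. Apply this to a compact part of a filled structure which contains collars
$\{\delta\le r\le R\}/\Lambda_j$, where $R<\hat R$. The deformed peripheral groups still
have invariant axes, so by uniqueness the deformed collars are again parts of tubes. Thus
nearby representations correspond to nearby filled structures, and $\hat R$ is lower
semicontinuous.

The second is Thurston's dimension bound (\cite[Theorem 5.6]{Th},
\cite[Proposition 3.2.1]{CS}). Suppose that $M$ is bounded by $k$ tori, and that its
holonomy $\rho$ is non-trivial on each of them and fixes no point at infinity. Then
$\Hom(\pi_1M,PSL_2\C)$ has complex dimension at least $k+3$ at $\rho$.

\begin{proposition}\label{local}
Let $g$ be a filled structure with $k$ ends and $\hat R>R_0$. Choose classes $c_j$ for
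which $\cl_j(c_j)$ is non-zero and purely imaginary. Then the filled structures near $g$,
up to isotopy, are smoothly parametrized by
$\Psi=(\cl_1(c_1),\dots,\cl_k(c_k))\in\C^k$.
\end{proposition}

\begin{proof}
The holonomy $\rho$ fixes no point at infinity. Otherwise the unit vector field pointing
away from that point would descend to the manifold. Its divergence is $2$, so the
complement of the tubes of radius $r$ would have volume at most
$\frac12\ca\sinh r\cosh r$, which is absurd for small $r$. So the dimension bound applies,
and the conjugacy class of $\rho$ has dimension $3$.

The map $\Psi$ is holomorphic near $\rho$. By (\ref{Ldot}), its derivative is
$(a_j\cl_j(c_j))_j$. By Theorem \ref{key}, with all radii equal to $R_0$, this vanishes
only for trivial deformations. Hence the Zariski tangent space at $\rho$ has dimension at
most $k+3$. It follows that the representation variety is smooth of dimension $k+3$ near
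$\rho$, and that $\Psi$ is a submersion whose local fibers are conjugacy classes.
\end{proof}

If $c_j$ is the Dehn surgery coefficient $\cl_j^{-1}(2\pi i)$ of $g$, the derivative of
that coefficient is $-\cl_j^{-1}(\dot\cl_j(c_j))$. So the Dehn surgery coefficients are
also local parameters. This is the local parametrization theorem
\cite[Theorem 1.4]{HK3}.

\subsection{Visual area and tube radius}
\hfill\\
The next bound is from \cite[Theorem 4.4]{HK2} and \cite[Theorem 5.6]{HK3}. Its proof
uses Thue's theorem \cite{FT}: a doubly periodic set in the plane whose points are at
least distance $1$ apart has area at least $\sqrt3/2$ per point. Put
$\kappa=2\sqrt6\log2$.

\begin{lemma}\label{packing}
Every filled structure satisfies $\ca\ge\kappa\tanh\hat R/\cosh2\hat R$.
\end{lemma}

\begin{proof}
Write $R=\hat R$, and let $d$ be the distance to the ends. Thus $d=r$ in the open tubes
of radius $R$, and $d\ge R$ outside them. Call a geodesic a \emph{connection} if $d\to0$
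at both of its ends. In a tube $\cosh r$ is strictly convex along geodesics, so a
connection must leave the open tubes. Hence every connection has length at least $2R$.

Call a point of $\C/\Lambda_j$ a \emph{foot} if its radial geodesic extends to a
connection of length exactly $2R$. By the maximality of $R$, the closed tubes of radius
$R$ have a point of tangency. The two radial geodesics which meet there show that there
are at least two feet, on one torus or on two.

Along any radial geodesic we have $d\ge2R-r$ for $r\ge R$. So the radial geodesics of the
$j$th end extend to all $r<2R$. They define a local isometry $\Phi$ from
$\{r<2R\}\subset\U$ to the manifold. Let $w\ne w'$ be points of $\C$ lying over feet in
$\C/\Lambda_j$, and write $w'-w=\zeta+i\theta$. We claim that
\begin{equation}\label{ellipse}
\frac{\zeta^2}{\zeta_0^2}+\frac{\theta^2}{\theta_0^2}\ge1,\qquad\text{where}\quad
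\zeta_0=2\sqrt2\log2\,\frac{\sinh R}{\cosh2R},\quad\theta_0=\frac1{\cosh R}.
\end{equation}
Since $\cosh2R=1+2\sinh^2R\ge2\sqrt2\sinh R$, we have $\zeta_0\le\log2$. Also
$\theta_0\le1$. So we may assume that $|\zeta|<\log2$ and $|\theta|<1$.

The points $(2R,w)$ and $(2R,w')$ then lie in a convex wedge of $\H^3$. They are joined by
a geodesic segment in $\U$, whose interior lies in $\{r<2R\}$. The function $d\circ\Phi$
is $1$-Lipschitz on the convex part $\{r<2R\}$ of the wedge, and it tends to $0$ along the
radial lines to the two points. So $\Phi$ maps the open segment to a connection, and its
length $\ell$ is at least $2R$. The distance formula
$\cosh\ell=\cosh^22R\cosh\zeta-\sinh^22R\cos\theta$ now gives
$$\cosh^22R\,\sinh^2(\zeta/2)+\sinh^22R\,\sin^2(\theta/2)\ge\sinh^2R .$$
By the convexity of $\sinh$ on $[0,\frac12\log2]$ we have
$|\sinh(\zeta/2)|\le|\zeta|/(2\sqrt2\log2)$. Together with
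$|\sin(\theta/2)|\le|\theta|/2$, this proves (\ref{ellipse}).

Rescale the two axes and apply Thue's theorem. Each foot accounts for area at least
$\frac{\sqrt3}2\zeta_0\theta_0$, so $\ca\ge\sqrt3\,\zeta_0\theta_0$, as required.
\end{proof}

\subsection{Radial deformations}
\hfill\\
From now on $X$ and $c$ are as in Theorem \ref{main}. The deformation is started by
Thurston's non-effective Dehn surgery theorem (\cite[Section 5.8]{Th}, \cite{NZ}). For all
sufficiently small $t>0$ it provides a filled structure $g_t$ on $N$, depending smoothly
on $t$, with
\begin{equation}\label{radial}
\cl_j(c_j)=2\pi it\qquad(j=1,\dots,k).
\end{equation}
As $t\to0$, these converge on compact sets to the complete structure, $\hat R\to\infty$,
and the volumes converge. Moreover the marked lattices $\Lambda_j$ converge, up to
similarity, to those of the cusps. The last statement gives
$|\cl_j(c_j)|^2/\ca_j\to\hat L_j^2$, and so
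\begin{equation}\label{initial}
\lim_{t\to0}\ca/t^2=4\pi^2/\hat L^2 .
\end{equation}

By Proposition \ref{local}, this family extends uniquely to a maximal interval $(0,t_1)$
on which (\ref{radial}) holds and $\hat R>R_0$. We must show that $t_1>1$.
Differentiating (\ref{radial}) shows that $a_j=1/t$ for all $j$. By (\ref{Ldot}),
\begin{equation}\label{ode}
\dot\cl_j=\cl_j/t+z_j\Re\cl_j,\qquad\dot\ca_j=(2/t+\Re z_j)\,\ca_j .
\end{equation}

For $0\le u\le\frac12$ define
$$H(u)=\kappa u\sqrt{\frac{1-u}{1+u}},\qquad F(u)=\frac{\kappa ue^{-u}}{1+u}.$$
Both functions are increasing, and
\begin{equation}\label{FH}
d\log F=(1-u)\,d\log H,\qquad H(\tfrac12)=\sqrt2\log2<1,\qquad
F(\tfrac12)=4\pi^2/C_0^2 .
\end{equation}
Since $\hat L>C_0$, there is an $R_*>R_0$ with $F(1/\cosh2R_*)=4\pi^2/\hat L^2$.

\begin{proposition}\label{radius}
For all $t\le1$ in $(0,t_1)$ we have $\hat R\ge R_*$. Further, $\ca=H(u)$ for some
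$u<\frac12$ with $F(u)\le4\pi^2t^2/\hat L^2$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{key} with all radii equal to $R$, and let $R$ increase to $\hat R$.
This gives $\sum_j\ca_j|z_j|^2\le\ca/(t^2\sinh^4\hat R)$. Put $\hat u=1/\cosh2\hat R$. By
(\ref{ode}) and the Cauchy--Schwarz inequality,
$$t\,\frac{d}{dt}\log\ca\le2+\frac1{\sinh^2\hat R}=\frac2{1-\hat u}.$$
As long as $\ca<H(\frac12)$, which holds for small $t$, define $u$ by $H(u)=\ca$. Lemma
\ref{packing} says that $H(\hat u)\le\ca$, so $\hat u\le u$. Hence, by (\ref{FH}),
$$t\,\frac d{dt}\log F(u)=(1-u)\,t\,\frac d{dt}\log\ca\le2 .$$
So $F(u)/t^2$ is non-increasing. Its limit as $t\to0$ is $4\pi^2/\hat L^2$, by
(\ref{initial}) and because $F(u)/H(u)\to1$. Thus $F(u)\le4\pi^2t^2/\hat L^2$. For $t\le1$
this gives $\hat u\le u\le1/\cosh2R_*<\frac12$, so $\ca$ never reaches $H(\frac12)$.
\end{proof}

The volume $V$ of $g_t$ is governed by the Schl\"afli formula
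(\cite[Chapter 5]{Ho}, \cite[(46)]{NZ}). If $l_1+i\theta_1$ and $l_2+i\theta_2$ form a
basis of $\Lambda_j$ with $\ca_j=l_2\theta_1-l_1\theta_2$, then the $j$th end contributes
$-\frac12(l_2\dot\theta_1-l_1\dot\theta_2)$ to $\dot V$. By (\ref{ode}),
$\dot\theta_n=\theta_n/t+l_n\Im z_j$. Therefore
\begin{equation}\label{schlafli}
\dot V=-\ca/2t .
\end{equation}

\subsection{Absence of degeneration}
\hfill\\
In this subsection $t\le1$. To have a complete manifold to work in, we turn the tubes
into cusps, as in \cite{Ko} and \cite[Lemma 3.8]{HK2}. In (\ref{metric}), replace
$\sinh r$ and $\cosh r$ by two fixed smooth functions on $\R$. They are to be positive,
with positive first and second derivatives, unchanged for $r\ge R_0/2$, and exponential
for $r\ll0$. This changes $g_t$ to a complete metric $g_t^*$ on $N$. Its curvature lies
between two universal negative constants, and all covariant derivatives of the curvature
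have universal bounds. The tubes $\{r\le R_0\}$ become locally convex cusps, which we
still call the $R_0$-tubes.

The Margulis lemma \cite{BGS} gives a universal $\mu>0$ such that the deck transformations
moving a given point of $(\tilde N,g_t^*)$ less than $\mu$ generate a virtually nilpotent
group. Since $\pi_1N$ is a torsion-free Kleinian group, such a subgroup is abelian. Also,
each non-trivial element of $\pi_1N$ lies in a unique maximal abelian subgroup, which is
cyclic or peripheral and is its own normalizer. Decrease $\mu$ so that
$\mu<\min(1,R_*-R_0)$, and put $\varepsilon=\mu^2/(2\pi\sqrt3)$.

\begin{lemma}\label{thin}
Let $\sigma$ be an end of $N$, or a primitive closed geodesic of $g_t^*$ of length less
than $\varepsilon$. Then $\sigma$ has a closed embedded tube in $(N,g_t)$ with radius at
least $R_0$ and boundary area at least $\mu^2/2$, disjoint from the $R_0$-tubes of all
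ends other than $\sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a maximal abelian subgroup corresponding to $\sigma$. Let
$Y\subset\tilde N$ be the set of points moved less than $\mu$ by some non-trivial element
of $\Gamma$. By the Margulis lemma, $Y$ is disjoint from its translates by elements outside
$\Gamma$. So $Y/\Gamma$ embeds in $N$. An element which moves a point of a lifted
$R_0$-tube less than $\mu$ must preserve the concentric open tube of radius $R_*$. So $Y$
misses every lifted $R_0$-tube whose stabilizer is not $\Gamma$. In particular, if
$\sigma$ is a geodesic, it lies in the region where $g_t^*=g_t$. Its model tubes then have
the lattice generated by $2\pi i$ and its complex length.

If the model torus of radius $R_0$ for $\sigma$ has area at least $\mu^2/2$, then $\sigma$
is an end, by the choice of $\varepsilon$, and its $R_0$-tube will do. Otherwise choose
$R>R_0$ so that the model torus of radius $R$ has area $\mu^2/2$. By Minkowski's theorem
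this torus has a closed geodesic shorter than $\mu$. If $\sigma$ is a geodesic, this curve
is not a multiple of the meridian, whose length is $2\pi\sinh R>\mu$. So in both cases it
represents a non-trivial element of $\Gamma$. The same class is shorter still on the tori
of smaller radius.

Consider the normal exponential map of the axis of $\Gamma$, or the outward normal
exponential map of the lifted $R_0$-tube preserved by $\Gamma$. It is injective, by
negative curvature and convexity. As long as it stays in the region where $g_t^*=g_t$, it
is an isometry from the model. For $r\le R$ its image then lies in $Y$, and so avoids the
other lifted $R_0$-tubes. By continuity in $r$ this remains true up to $r=R$. Since
$Y/\Gamma$ embeds in $N$, we obtain the required tube.
\end{proof}

Remove this tube and the $R_0$-tubes of the other ends, and apply Theorem \ref{key} to
what remains. At the ends we have $a_j=1/t$. If $\sigma$ is a geodesic, its meridian has
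constant complex length $2\pi i$, so $a_\sigma=0$. The right hand side of the inequality is
thus at most $2\ca/t^2<2/t^2$. On the left, the coefficient of $|z_\sigma|^2$ is the
boundary area times $\tanh R_\sigma$, which is at least $\mu^2/(2\sqrt3)$. Hence, for every
end and every such geodesic,
\begin{equation}\label{speed}
|z_\sigma|\le\frac3{\mu t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $t_1\le1$. Fix $t_0\in(0,t_1)$ and consider $t\in[t_0,t_1)$. Let $M_t$ be the
complement of the open $R_0$-tubes. We first bound the geometry of $M_t$.

By (\ref{speed}), the linear equation (\ref{ode}) for $\cl_j$ has bounded coefficients. So
each $\cl_j$ converges to an isomorphism as $t\to t_1$.

Next let $\gamma$ be a primitive non-peripheral conjugacy class, and let $\ell_t(\gamma)$
be the length of its closed geodesic for $g_t^*$. This is continuous in $t$, since the
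metrics $g_t^*$ can be chosen to vary continuously in the bilipschitz sense. Whenever
$\ell_t(\gamma)<\varepsilon$, it is the translation length of the holonomy of $\gamma$. Its
logarithmic derivative is then $\Re z_\gamma$, by (\ref{Ldot}). So (\ref{speed}) gives
$$\ell_t(\gamma)\ge t_0^{3/\mu}\min\bigl(\varepsilon,\ell_{t_0}(\gamma)\bigr).$$
Every closed geodesic of $g^*_{t_0}$ meets the compact set $M_{t_0}$, so the right hand
side has a positive lower bound independent of $\gamma$.

A non-trivial peripheral element preserves a lifted $R_0$-tube. Nearest point projection to
this convex set does not increase distances. So the element moves points outside the tube
at least as far as it moves some point on the boundary of the tube. The latter distance is
bounded below, because the lattices converge. Therefore the injectivity radius of $g_t^*$
at points of $M_t$ is uniformly bounded below. By (\ref{schlafli}) the volume of $g_t$ is
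bounded above. Counting disjoint balls shows that the diameter of $M_t$ is bounded.

We now use the Cheeger--Gromov theorem, in the form given in \cite[Theorem 2.3]{Ha}. A
sequence of complete pointed Riemannian $3$-manifolds has a smoothly convergent subsequence
if the curvature and each of its covariant derivatives are uniformly bounded, and the
injectivity radii at the base points are bounded below. So there are $\tau_n\to t_1$ such
that the manifolds $(N,g^*_{\tau_n})$, based in $M_{\tau_n}$, converge.

The marked cusps $\{r<R_*\}$ converge, because the $\cl_j$ do. By the Arzel\`a--Ascoli
theorem, after passing to a further subsequence their inclusions converge to disjoint
isometric embeddings. The rest of the limit is hyperbolic, and is compact by the diameter
bound. Turning the cusps back into tubes gives a filled structure $g_\infty$ with
$\hat R\ge R_*>R_0$ and $\cl_j(c_j)=2\pi it_1$. After a small adjustment near the boundary,
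the comparison maps are diffeomorphisms $\varphi_n$ between the complements of the tubes of
radius $R_0/2$. They respect the markings of the tori, and
$\varphi_n^*g_{\tau_n}\to g_\infty$.

By Proposition \ref{local}, $g_\infty$ lies in a family satisfying (\ref{radial}) and
$\hat R>R_0$, defined for $t$ in a neighborhood of $t_1$. By the same proposition, for large
$n$ the structure $\varphi_n^*g_{\tau_n}$ is, up to isotopy, the member of this family at
$t=\tau_n$. Transporting the family by $\varphi_n$ continues $g_t$ from $\tau_n$ past $t_1$.
This contradicts the maximality of $t_1$.

Hence $t_1>1$. By (\ref{radial}), $g_t$ has Dehn surgery coefficient $c/t$, and truncating
the ends of $g_1$ shows that $c\in\DS(X)$.
\end{proof}

For the numerical value of the constant, note that
$$C_0^2=\frac{\pi^2\sqrt{6e}}{\log2}<\frac{9.86961\times4.03853}{0.693147}
<57.5041<7.5832^2 .$$

\subsection{Volume bounds}

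\begin{proof}[Proof of Corollary \ref{volcor}]
Define $\bar u(t)\in(0,\frac12]$ by $F(\bar u)=t^2F(\frac12)$. Proposition \ref{radius}
gives $\ca\le H(\bar u)$, and also $\ca<H(\frac12)=\sqrt2\log2$. By (\ref{FH}) we have
$2\,dt/t=(1-\bar u)\,d\log H(\bar u)$. So, by (\ref{schlafli}), the decrease in volume is
$$\int_0^1\frac{\ca}{2t}\,dt\le\frac14\int_0^{1/2}(1-u)H'(u)\,du
=\frac\kappa4\Bigl(1-\frac\pi{12}-\frac{7\sqrt3}{24}\Bigr)=0.1978\ldots,$$
which is less than $0.198$.
\end{proof}

\end{document}
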